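\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Subgroups whose elements are conjugate into a given subgroup]
{Subgroups of compact Lie groups whose elements are conjugate into a given subgroup}
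\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pair $H\subset G$ of compact connected Lie groups has property $\PP$ if every subgroup of $G$ whose
elements can be conjugated into $H$ one at a time can be conjugated into $H$. Chenevier asked whether
these pairs can be classified. We show that $\PP$ is decidable, but that it is coNP-hard even for
semisimple groups: we attach to a graph a pair which has $\PP$ exactly when the graph is not
3-colourable. Hence there is no efficiently verifiable classification unless NP $=$ coNP. For $G$ simple
and simply connected, we find all the pairs with $H$ simple of Dynkin index one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a compact connected Lie group and $H$ a closed connected subgroup. One often knows a subgroup
$\Gamma$ of $G$ only through the conjugacy classes of its elements, for instance through Frobenius classes
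or Satake parameters, and wants to know whether $\Gamma$ is conjugate to a subgroup of $H$. There is an
obvious necessary condition, to which we give a name.

\medskip
\noindent{\bf Definition:} A subgroup $\Gamma$ of $G$ is {\bf locally in} $H$ if each element of $\Gamma$
is conjugate in $G$ to an element of $H$. Property $\PP(G,H)$ holds if every subgroup of $G$ which is
locally in $H$ is conjugate in $G$ to a subgroup of $H$.
\medskip

Chenevier introduced $\PP(G,H)$ in \cite{Ch} in connection with the converse of Langlands functoriality:
when it holds, a tempered cusp form whose Satake parameters meet $H$ is expected to be a functorial lift.
He proved that $\PP(\Spin(7),G_2)$ holds and that $\PP(\SO(7),G_2)$ does not, and he raised the following
question.

\medskip
\noindent{\bf Question} (Chenevier){\bf :} Can one classify the pairs $(G,H)$ for which $\PP(G,H)$ holds?
\medskip

The property fails in very small cases. For example, each element of $\SO(3)$ has eigenvalues
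$(z,z^{-1},1)$, so the irreducible subgroup $\SO(3)$ of $\SU(3)$ is locally in $\SU(2)$. On the other hand,
it holds for some infinite families. (By Lemma \ref{identity} below, it is enough to consider closed
subgroups $\Gamma$, and we always do so.)

\begin{prop}\label{stiefel}
For the standard embeddings, $\PP(\SU(n),\SU(3))$ holds for all $n\geq 3$, and $\PP(\Sp(n),\Sp(1))$ holds
for all $n\geq 1$.
\end{prop}

\begin{proof}
We have $H\cong\SU(m)$ with $m=3$ or $2$. Let $\Gamma$ be locally in $H$, and write the natural complex
representation of $G$ as $V=V_0\oplus V^\Gamma$. We must show that $\dim V_0\leq m$. Suppose that
$k=\dim V_0-m\geq 1$. Each $g\in\Gamma$ acts on $V_0$ with the eigenvalues of an element of $\SU(m)$
together with $k$ eigenvalues equal to $1$. So the virtual representation $W=V_0-k$ of $\Gamma$ satisfies
$\Lambda^2W=W^\vee$ if $m=3$, and $\Lambda^2W=1$ if $m=2$. Explicitly,
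\[
\Lambda^2V_0-kV_0+\binom{k+1}{2}=\begin{cases}V_0^\vee-k& \text{if } m=3,\\ 1&\text{if } m=2.\end{cases}
\]
If $m=3$, the trivial representation has positive multiplicity on the left and negative multiplicity on the
right. If $m=2$, then $V_0$ is symplectic, so its multiplicity on the left is at least $2$. Both are absurd.
\end{proof}

The next family shows that the Dynkin index of $H$ in $G$ can be arbitrary.

\begin{prop}\label{diagonal}
Embed $\SU(2)$ in $\SU(2k)$ by $k$ copies of its standard representation. Then $\PP(\SU(2k),\SU(2))$ holds.
\end{prop}

\begin{proof}
Let $\Gamma$ be locally in $\SU(2)$. For $g\in\Gamma$, the matrix $g+g^{-1}$ is a real scalar $t(g)$, and
$\tr g=kt(g)$. The real span $A$ of $\Gamma$ is an algebra stable under adjoints, in which $a+a^*$ is always
a real scalar. Applying this to $a^*a$, we see that $a^*a$ is a positive scalar when $a\neq 0$. So $A$ is a
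division algebra, and it embeds in the quaternions $\HH$. This gives $\sigma:\Gamma\to\SU(2)$ with
$\tr\sigma(g)=t(g)$. Comparing characters, $\C^{2k}$ is the sum of $k$ copies of $\sigma$.
\end{proof}

These examples might lead one to expect a list made of a few families and some exceptions. Our main result,
Theorem \ref{main}, shows that the Question is of a different nature. To each finite graph $\Delta$ with at
least one edge we attach an explicit pair of semisimple groups $H_\Delta\subset G_\Delta$, of dimension
linear in the size of $\Delta$, such that
\[
\PP(G_\Delta,H_\Delta)\ \text{holds}\quad\Longleftrightarrow\quad \Delta\ \text{is not 3-colourable}.
\]
So a classification of the pairs with property $\PP$ contains a classification of the graphs of chromatic
number at least $4$. Unless NP $=$ coNP, there is none for which membership of the list can be certified in
polynomial time (Corollary \ref{hard}). In this sense the answer to the Question is no. We also prove that
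$\PP(G,H)$ depends on only finitely many subgroups of $G$, and that an algorithm decides it for every pair
(Theorem \ref{finite}).

The groups $G_\Delta$ are far from simple. For simple $G$ an explicit list may still exist, and we do not
obtain it in full. In section \ref{indexone} we show that if $G$ is simple and simply connected and
$H\neq G$ is simple of Dynkin index one, then Proposition \ref{stiefel} and Chenevier's pair
$(\Spin(7),G_2)$ give all the examples. In section \ref{irred} we show that a given semisimple group has
only finitely many irreducible representations whose image in $\SU(n)$ has property $\PP$.

\begin{remark}
Besides the two pairs involving $G_2$, Chenevier \cite{Ch} notes that $\PP(\SU(4),\SU(3))$ holds, and that
for $a\geq b\geq1$ the property $\PP(\SO(a+b),\SO(a)\times\SO(b))$ holds exactly when $b=1$ and
$a\in\{1,3\}$. His positive results come from identities in the representation ring. Prasad and Raghunathan
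\cite[Proposition 2 and Lemma 1]{PR} use such identities when the eigenvalues of one representation are
contained in those of another. The proof of Proposition \ref{stiefel} is a variant of these arguments, and
its identity for $m=2$ is a case of the one in \cite[Lemma 1]{PR}.
\end{remark}

\begin{remark}
For $K$ embedded diagonally, $\PP(K\times K,K)$ says that two homomorphisms into $K$ which are conjugate
element by element are conjugate. Groups with this property, called acceptable, were studied by Larsen
\cite{La} and Yu \cite{Yu}. Twisting by central characters is a familiar source of homomorphisms which
are elementwise conjugate but not conjugate, cf. \cite{Bl}, \cite{La}, \cite{CG}. Theorem \ref{main} uses
it too. The point there is to control \emph{all} the subgroups which are locally in $H_\Delta$.
\end{remark}

Sections \ref{indexone} and \ref{irred} do not depend on section \ref{results} or on each other.

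\section{Preliminaries}

We write $\Sp(n)$ for the compact symplectic group of rank $n$, so $\Sp(1)=\SU(2)$ and
$\Sp(2)/\{\pm1\}=\SO(5)$. Traces on $\Sp(n)$ are taken in $\C^{2n}$. We call a connected group simple if its
Lie algebra is simple. We fix maximal tori $T_H\subset T$ of $H$ and $G$, and put
$X=\bigcup_{g\in G}gHg^{-1}$. Thus $\Gamma$ is locally in $H$ if and only if $\Gamma\subset X$. The first
lemma says that this condition is always a single identity in the representation ring of $\Gamma$.

\begin{lemma}\label{identity}
There is a real valued virtual character $F$ of $G$ whose set of zeros is $X$. In particular, $X$ is closed.
\end{lemma}

\begin{proof}
Let $W$ be the Weyl group of $G$. Then $X\cap T=\bigcup_{w\in W}wT_H$. Choose characters
$\chi_1,\dots,\chi_s$ of $T$ whose common kernel is $T_H$. The function
\[
t\longmapsto\prod_{w\in W}\sum_{i=1}^s\bigl(2-\chi_i(wt)-\chi_i(wt)^{-1}\bigr)
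\]
is a $W$-invariant virtual character of $T$, so it is the restriction of a virtual character $F$ of $G$.
It vanishes exactly on $X\cap T$.
\end{proof}

\begin{lemma}\label{torus}
A closed connected subgroup of $G$ is locally in $H$ if its maximal torus is conjugate to a subgroup of
$T_H$. In particular, if $\PP(G,H)$ holds and $H\neq G$, then $H$ has smaller rank than $G$.
\end{lemma}

\begin{proof}
Every element of a compact connected Lie group is conjugate into its maximal torus.
\end{proof}

The next lemma is standard, cf. \cite{La}.

\begin{lemma}\label{acceptable}
Two continuous homomorphisms from a compact group to $\SO(5)$, or to $\Sp(2)$, which have the same trace
are conjugate.
\end{lemma}

\begin{proof}
A real or quaternionic representation with an invariant inner product is determined up to isometry by its
character, and $\mathrm{O}(5)=\SO(5)\times\{\pm1\}$.
\end{proof}

We will also use the following four theorems.
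\begin{enumerate}
\item A smooth action of a compact Lie group on a compact manifold has finitely many conjugacy classes of
stabilizers, cf. \cite[Chapter IV]{Br}.
\item There is an algorithm which decides every first order sentence about the ordered field $\R$ with real
algebraic coefficients (Tarski \cite{Ta}).
\item It is NP-complete to decide whether a finite graph is 3-colourable \cite{GJS}.
\item For a finite set $S$ of primes, there are only finitely many coprime positive integers $a,b$ such that
all prime factors of $ab(a+b)$ lie in $S$ (Mahler \cite{Ma}).
\end{enumerate}

\section{The results}\label{results}

When we speak of algorithms, the groups $H\subset G\subset\U(n)$ are given by polynomial equations, with
real algebraic coefficients, in the real and imaginary parts of the matrix entries. The following theorem
shows that each single pair can be dealt with. Its proof adapts Chevalley's description of an algebraic
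subgroup as the stabilizer of a subspace.

\begin{thm}\label{finite}
\begin{enumerate}
\item There are finitely many closed subgroups $\Gamma_1,\dots,\Gamma_s$ of $G$ such that a subgroup is
locally in $H$ if and only if it is conjugate to a subgroup of some $\Gamma_i$.
\item There is an algorithm which, given $G$ and $H$, decides whether $\PP(G,H)$ holds.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R_d$ be the space of real polynomial functions of degree at most $d$ on the real vector space
$M_n(\C)$, with $G$ acting by $(gP)(m)=P(g^{-1}m)$. By Lemma \ref{identity}, there are $d$ and $F\in R_d$
such that $X=\{g\in G:F(g)=0\}$. For a subspace $U$ of $R_d$, let $G_U$ be its stabilizer.

Suppose that $\Gamma\subset X$ is a subgroup, and let $U$ be the span of the $\gamma F$ for
$\gamma\in\Gamma$. Then $\Gamma\subset G_U$, and every element of $U$ vanishes at $1$. If $g\in G_U$, then
$g^{-1}F\in U$, so $F(g)=(g^{-1}F)(1)=0$. Therefore
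\[
\Gamma\subset G_U\subset X .
\]
The groups $G_U$ are stabilizers for the action of $G$ on the Grassmannians of $R_d$, so they fall into
finitely many conjugacy classes. Representatives of the classes contained in $X$ give (1).

For (2), note that for fixed $d$ the existence of $F$ is a first order sentence. So we can find a suitable
$d$ by trying $d=1,2,\dots$ in turn. For this $d$, property $\PP(G,H)$ says that for every subspace $U$ of
$R_d$ with $G_U\subset X$ there is $g\in G$ with $gG_Ug^{-1}\subset H$. A subspace can be specified by
$\dim R_d$ spanning vectors, so this too is a first order sentence.
\end{proof}

We now construct the pairs announced in the introduction. Let $\Delta$ be a finite graph without loops or
multiple edges, with vertex set $V$ and edge set $E\neq\emptyset$. Add a new vertex $0$ and join it to every
vertex of $V$. Let
\[
\widetilde E=E\cup\{0v: v\in V\}
\]
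be the resulting set of edges, and fix an order of the two ends of each edge. For
$x=(x_v)\in\Sp(1)^V$ put $x_0=1$, and for $e=uv\in\widetilde E$ put
\[
r_e(x)=\diag(x_u,x_v)\in\Sp(2).
\]
Define
\[
G_\Delta=\Sp(1)^V\times\bigl(\Sp(2)^{\widetilde E}/\{\pm1\}\bigr),\qquad
H_\Delta=\bigl\{\bigl(x,[r_e(x)]_{e}\bigr):x\in\Sp(1)^V\bigr\}.
\]
Here $\{\pm1\}$ is embedded diagonally, and square brackets denote classes modulo $\{\pm1\}$. Both groups
are connected and semisimple, and $\dim G_\Delta=13|V|+10|E|$.

The subgroups locally in $H_\Delta$ will be described by the following objects. A \emph{sign system}
consists of a compact group $\Gamma$, continuous homomorphisms $x:\Gamma\to\Sp(1)^V$ and
$\delta_e:\Gamma\to\{\pm1\}$ for $e\in\widetilde E$, and a function $y:\Gamma\to\{\pm1\}$, such that
\begin{equation}\label{local}
y(g)=\delta_e(g)\quad\text{whenever}\quad t_e(g)\neq0 .
\end{equation}
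Here, for $e=uv$, we write $t_e(g)=\tr r_e(x(g))=\tr x_u(g)+\tr x_v(g)$. For any $uv\in E$ we have
\begin{equation}\label{four}
t_{0u}+t_{0v}-t_{uv}=4 .
\end{equation}
So at each $g$ some $t_e(g)$ is nonzero, and $y$ is continuous and determined by the other data. A sign
system gives a homomorphism
\[
\varphi:\Gamma\to G_\Delta,\qquad \varphi(g)=\bigl(x(g),[\delta_e(g)r_e(x(g))]_e\bigr).
\]

\begin{lemma}\label{signs}
\begin{enumerate}
\item Up to conjugacy, the closed subgroups of $G_\Delta$ which are locally in $H_\Delta$ are the groups
$\varphi(\Gamma)$ attached to sign systems.
\item The group $\varphi(\Gamma)$ is conjugate to a subgroup of $H_\Delta$ if and only if $y$ is a
homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H_\Delta$ projects onto $\Sp(1)^V$. So if a subset of $G_\Delta$ can be conjugated into
$H_\Delta$, this can be done by an element of the second factor of $G_\Delta$.

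(1) An element of $\Sp(2)$ with trace $t$ has characteristic polynomial of the form
$z^4-tz^3+sz^2-tz+1$. Hence it is conjugate to its negative if and only if $t=0$. It follows that for
$x\in\Sp(1)^V$ and signs $\delta_e$, the element $(x,[\delta_er_e(x)]_e)$ is conjugate into $H_\Delta$ if and
only if all the $\delta_e$ with $\tr r_e(x)\neq0$ are equal. In particular, $\varphi(\Gamma)$ is locally in
$H_\Delta$ for every sign system.

Conversely, let $\Gamma$ be closed and locally in $H_\Delta$, and let $x:\Gamma\to\Sp(1)^V$ be the first
projection. For each $e$, the projection of $\Gamma$ to the $e$-th copy of $\Sp(2)/\{\pm1\}=\SO(5)$ is
conjugate, element by element, to $r_e\circ x$ modulo $\pm1$. By Lemma \ref{acceptable}, after conjugating
$\Gamma$ by an element of the second factor, these two homomorphisms are equal for all $e$. The second
projection of $\Gamma$ then differs from $g\mapsto[r_e(x(g))]_e$ by a continuous homomorphism to the central
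subgroup $\{\pm1\}^{\widetilde E}/\{\pm1\}$. A surjection of $\F_2$-vector spaces splits, so this
homomorphism lifts to $(\delta_e):\Gamma\to\{\pm1\}^{\widetilde E}$. By the previous paragraph, there is a
function $y$ satisfying \eqref{local}.

(2) Suppose that $y$ is a homomorphism. By \eqref{local}, the homomorphisms $\delta_e\cdot(r_e\circ x)$ and
$y\cdot(r_e\circ x)$ to $\Sp(2)$ have the same trace, so they are conjugate. As $y$ does not depend on $e$,
this conjugates $\varphi(\Gamma)$ into $H_\Delta$.

Conversely, suppose that $(1,[k_e]_e)$ conjugates $\varphi(\Gamma)$ into $H_\Delta$. Then for each $g$ there
is a sign $y'(g)$ with
\[
\delta_e(g)\,k_er_e(x(g))k_e^{-1}=y'(g)\,r_e(x(g))\quad\text{for all } e.
\]
This equation shows that $y'$ is a homomorphism. Taking traces shows that $y'$ satisfies \eqref{local}, so
$y'=y$.
\end{proof}

Given a sign system, call a vertex $v\in V$ \emph{quadratic} if $x_v(\Gamma)=\{\pm1\}$. The following
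proposition is the main step. It reduces arbitrary compact groups $\Gamma$ to elementary abelian
$2$-groups.

\begin{prop}\label{quadratic}
If $y$ is not a homomorphism, then every vertex of $V$ is quadratic.
\end{prop}

\begin{proof}
Let $\mu$ be the Haar probability measure on $\Gamma$. For $v\in V$ put
\[
X_v=\{g\in\Gamma:x_v(g)=-1\}=\{g\in\Gamma:t_{0v}(g)=0\}.
\]
This set is empty or a coset of $\ker x_v$. If $v$ is not quadratic, then $\mu(X_v)\leq1/4$. Equality holds
only if $x_v(\Gamma)$ is cyclic of order $4$, and then $X_v$ is open and contains a square.

Suppose that $w\in V$ is not quadratic. Multiplying $y$ and all the $\delta_e$ by $\delta_{0w}$, we may
assume that $\delta_{0w}=1$.

We claim that $\delta_{0v}=1$ outside $X_v$, for every $v\in V$. Let $C=\{g:\delta_{0v}(g)=-1\}$. By
\eqref{local}, $C\subset X_v\cup X_w$. Suppose that $C\not\subset X_v$, so that $\mu(C)=1/2$. Then
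$\mu(C\cap X_v)\leq1/4$. This is clear if $v$ is not quadratic. If $v$ is quadratic, it holds because $x_v$
and $\delta_{0v}$ are distinct characters of order $2$. Therefore $\mu(C\cap X_w)\geq1/4$, which forces
$\mu(X_w)=1/4$. Now $X_w\setminus C$ is open and has measure zero, so $X_w\subset C$. But $X_w$ contains a
square and $C$ does not. This proves the claim.

By the claim and \eqref{local}, we have $y=1$ outside $Y=\bigcap_{v\in V}X_v$. As $y$ is not a homomorphism,
there is $z\in Y$ with $y(z)=-1$. Take an edge $e\in E$. Then $t_e(z)=-4$, so $\delta_e(z)=-1$. Put
$K=\ker\delta_e$. If $g\in K$ and $x(g)\neq1$, then $gz\notin Y$, so $y(gz)=1$ while $\delta_e(gz)=-1$. By
\eqref{local},
\[
t_e(g)=-t_e(gz)=0 .
\]
Thus the character of the $4$-dimensional representation $r_e$ of the compact group $x(K)$ vanishes away
from the identity. So $x(K)$ is finite, and its fixed space in $r_e$ has dimension $4/|x(K)|$. This dimension
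is even, because a subgroup of $\SU(2)$ which fixes a nonzero vector is trivial. Hence $|x(K)|\leq2$, and so
$x(K)\subset\{\pm1\}^V$. As $\Gamma=K\cup Kz$ and $x_w(z)=-1$, we get $x_w(\Gamma)=\{\pm1\}$, contrary to the
choice of $w$.
\end{proof}

\begin{thm}\label{main}
Property $\PP(G_\Delta,H_\Delta)$ holds if and only if $\Delta$ is not 3-colourable.
\end{thm}

\begin{proof}
By Lemma \ref{signs}, we must show that $\Delta$ is 3-colourable if and only if there is a sign system in
which $y$ is not a homomorphism. When all the $x_v$ take values in $\{\pm1\}$, put $\lambda_e=x_ux_v$ for
$e=uv\in\widetilde E$. Then $t_e(g)\neq0$ if and only if $\lambda_e(g)=1$, and \eqref{local} reads
\begin{equation}\label{kernels}
y=\delta_e\quad\text{on }\ker\lambda_e .
\end{equation}

Suppose that $\Delta$ is 3-colourable. Let $\Gamma=\Z/2\times\Z/2$, take its three nontrivial characters as
the colours, and let $x_v$ be the colour of $v$. Every $\lambda_e$ is nontrivial, so its kernel has order
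$2$. Let $\delta_e$ be a character of $\Gamma$ which is nontrivial on this kernel. Put $y(1)=1$, and
$y(g)=-1$ for $g\neq1$. Then \eqref{kernels} holds, and $y$ is not a homomorphism.

Conversely, take a sign system in which $y$ is not a homomorphism. By Proposition \ref{quadratic}, the $x_v$
take values in $\{\pm1\}$. By \eqref{kernels}, no $\lambda_e$ is trivial. So
\[
D_e=\{\delta_e,\delta_e\lambda_e\}
\]
is a set of two characters, both equal to $y$ on $\ker\lambda_e$. For edges $e,f$, the character
$\delta_e\delta_f$ is trivial on $\ker\lambda_e\cap\ker\lambda_f$, so it lies in the group generated by
$\lambda_e$ and $\lambda_f$. This says that $D_e$ meets $D_f$. On the other hand, the kernels of the
$\lambda_e$ cover $\Gamma$ by \eqref{four}. A character lying in all the $D_e$ would therefore be equal to
$y$, so there is none.

If two-element sets meet in pairs but have no common element, then they are the three sides of a triangle.
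The product of the two elements of $D_e$ is $\lambda_e$, so the $\lambda_e$ take only three values. Hence
$v\mapsto x_v=\lambda_{0v}$ maps $V$ to a set with three elements. For $uv\in E$ we have $x_u\neq x_v$,
because $\lambda_{uv}\neq1$. This is a 3-colouring of $\Delta$.
\end{proof}

\begin{cor}\label{hard}
Deciding $\PP(G,H)$ is coNP-hard, even if $G$ and $H$ are required to be semisimple. In particular, unless
{\rm NP} $=$ {\rm coNP}, the pairs with property $\PP$ cannot be characterized by certificates which can be
checked in time polynomial in the size of the pair.
\end{cor}

\begin{proof}
It remains to see that equations for $G_\Delta$ and $H_\Delta$ can be written down in polynomial time. Let
$m=|\widetilde E|$. By the Skolem--Noether theorem, $\Sp(2)^{\widetilde E}/\{\pm1\}$ is the group of
automorphisms of the real algebra $M_{2m}(\HH)$ which commute with the adjoint and fix the $m$ idempotents
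given by the $2\times2$ diagonal blocks. So it is cut out in $\mathrm{O}(16m^2)$ by polynomially many
equations of degree at most $2$, with small integer coefficients. The subgroup $H_\Delta$ is cut out in
$G_\Delta$ by the quadratic equations which say that the automorphism is conjugation by the block diagonal
matrix with blocks $r_e(x)$.
\end{proof}

\begin{example}
The complete graph on four vertices gives a subgroup $\Sp(1)^4$ of $\Sp(1)^4\times(\Sp(2)^{10}/\{\pm1\})$
with property $\PP$. If any one of the six factors $\Sp(2)$ indexed by $E$ is removed, the property is lost.
\end{example}

\section{Subgroups of Dynkin index one}\label{indexone}

In this section $G$ is simple and simply connected. On the coroot lattice of a simple group, normalize the
invariant inner product so that the short coroots have norm $2$. They are then the only vectors of norm $2$,
and they form a simply laced root system. It has type $D_k$, $A_1^k$, $D_4$, $A_2$ for groups of type $B_k$,
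$C_k$, $F_4$, $G_2$, and the type of the group otherwise. A nontrivial homomorphism of simple Lie algebras
multiplies the normalized inner product by a positive integer, its Dynkin index. The index of a
representation of dimension $n$ is that of the map to $\mathfrak{su}(n)$. We regard $A_1$ and $B_2$ as $C_1$
and $C_2$, and a group of type $D_3$ as being of type $A_3$. The following facts can be found in \cite{Dy}.

\begin{enumerate}
\item[(a)] The index is multiplicative under composition and additive under direct sums. For $\SU(2)$, the
irreducible representation of dimension $d$ has index $(d^3-d)/6$.
\item[(b)] The only irreducible representations of index $1$ are the standard ones in types $A$ and $C$, and
their duals. The vector representation of $B_k$ has index $2$. The representations of $E_6$ and $E_7$ of
dimensions $27$ and $56$ have indices $6$ and $12$.
\item[(c)] Each root subsystem of the short coroots of $G$ spans the Lie algebra of a maximal torus of a
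subgroup of the same type. Those of type $A_2$ are all conjugate, and in $E_6$, $E_7$, $E_8$ so are those of
type $D_k$ for each $k\geq3$. The subgroups $G_2\subset\Spin(7)$ and $F_4\subset E_6$ have index one.
\end{enumerate}

\begin{thm}\label{classification}
Let $G$ be simple and simply connected, and let $H\neq G$ be a simple subgroup of Dynkin index one. Then
$\PP(G,H)$ holds if and only if $(G,H)$ is one of
\[
(\SU(n),\SU(3)),\ n\geq4;\qquad(\Sp(n),\Sp(1)),\ n\geq2;\qquad(\Spin(7),G_2).
\]
\end{thm}

\begin{proof}
These pairs have property $\PP$ by Proposition \ref{stiefel} and \cite{Ch}. Conversely, assume $\PP(G,H)$.
By Lemma \ref{torus}, $H$ has smaller rank than $G$. The short coroots of $H$ form a subsystem $\Psi$ of the
short coroots of $G$. A simple subgroup of $H$ has the same index in $H$ as in $G$.

We will use the following observation twice. Suppose that $G$ has type $B$, $D$, $E$ or $F$, and that the Lie
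algebra of $T_H$ contains a system $A_2$ of short coroots of $G$. As $G$ contains $\Spin(7)$ with index one,
(c) and Lemma \ref{torus} show that a subgroup $G_2$ of index one is locally in $H$, hence conjugate into
$H$. By (a) and (b), $H$ then does not have type $A$ or $C$.

\medskip
\noindent{\bf $G$ of type $C$:} Here $\Psi$ has type $A_1^m$, so by (b) the pair is $(\Sp(n),\Sp(m))$ with
the standard embedding and $m<n$. Suppose that $m\geq2$. Let $\Z/2\times\Z/2$ act diagonally on $\HH^n$
through $m+1$ nontrivial characters, among which all three occur, and $n-m-1$ trivial ones. Each element has
at most $m$ entries equal to $-1$, so this group is locally in $H$. Its fixed space is too small for it to
be conjugate into $H$. Hence $m=1$. From now on $G$ does not have type $C$.

\medskip
\noindent{\bf $H$ of type $C_k$:} The group $G$ contains a subgroup $\SU(3)$ of index one, and in it a
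subgroup $\SO(3)$ of index $4$. The maximal torus of this $\SO(3)$ is conjugate to the image of a short
coroot. So $\SO(3)$ is locally in $H$, and $H$ contains a subgroup $\SO(3)$ of index $4$. Lift it to a
homomorphism $\SU(2)\to\Sp(k)$, which sends $-1$ to $\pm1$. By (a), a symplectic representation of $\SU(2)$ of
index $4$ is the sum of four standard representations and trivial ones. Hence $k=4$ and
$H=\Sp(4)/\{\pm1\}$. By (b), $G$ does not have type $A$.

Let $\pm\beta_1,\dots,\pm\beta_4$ be the elements of $\Psi$. As $H$ is adjoint,
$\gamma=\frac12(\beta_1+\dots+\beta_4)$ is a cocharacter of $T_H$. It has norm $2$, so it is a short coroot of
$G$, and $\gamma,\beta_1$ generate a system $A_2$. This contradicts the observation.

\medskip
\noindent{\bf $H$ of type $A_{m-1}$, $m\geq3$:} By the observation and (b), the pair is $(\SU(n),\SU(m))$ with
the standard embedding. If $m\geq4$ is even, the subgroup $\SO(m+1)$ is locally in $H$. If $m\geq5$ is odd,
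so is $\SO(3)\times\SO(m-2)$. Both have a fixed space of dimension $n-m-1$, which is too small. Hence $m=3$.

\medskip
In the remaining cases $G$ has type $B$, $D$, $E$ or $F$, by (b) and the condition on ranks.

\medskip
\noindent{\bf $H$ of type $G_2$:} If $G\neq\Spin(7)$, then $G$ has a subgroup of type $D_4$ and index one. The
adjoint representation of $\SU(3)$ gives in it a subgroup $K$ of type $A_2$ and index $3$. In $\SO(8)$, the
maximal torus of $K$ consists of the elements with eigenvalues $a^{\pm1},b^{\pm1},c^{\pm1},1,1$, where
$abc=1$. This is also the maximal torus of $\SU(3)\subset\SO(6)$. By (c), $K$ is locally in $H$. But the
subgroups of type $A_2$ of $G_2$ have index one. Hence $G=\Spin(7)$.

\medskip
\noindent{\bf $H$ of type $B_k$, $D_k$ or $F_4$:} Here $\Psi$ has type $D_k$, where $k\geq3$ is the rank of
$H$. The system $\Psi$ lies in a system $D_{k+1}$ of short coroots of $G$, unless $(G,k)$ is $(E_6,5)$ or
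$(E_7,6)$.

If it does, then a subgroup of type $A_1\times B_{k-1}$ is locally in $H$, because $\SO(3)\times\SO(2k-1)$ and
$\SO(2k)$ have conjugate maximal tori in $\SO(2k+2)$. (For $k=3$, triality reduces us to the standard
$D_3\subset D_4$.) This subgroup has rank $k$. The root system $D_k$ has no subsystem $B_{k-1}$. In $B_k$ and
in $F_4$, the only roots orthogonal to $B_{k-1}$ are $\pm e_k$ in the usual coordinates, and $e_1+e_k$ is a
root. So $H$ has no subgroup of type $A_1\times B_{k-1}$, a contradiction.

In the two remaining cases, (c) shows that $F_4\subset E_6\subset G$ is locally in $H$. This is impossible,
because the Lie algebra of $H$ has a faithful representation of dimension at most $13$ and that of $F_4$ has
none.

\medskip
\noindent{\bf $H$ of type $E$:} The pair is $(E_7,E_6)$, $(E_8,E_6)$ or $(E_8,E_7)$. If $H=E_6$, then
$D_5\subset\Psi$ lies in a system $D_6$ of $G$, so a subgroup of type $B_5$ is locally in $H$. The only
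nontrivial irreducible representation of $B_5$ of dimension at most $27$ has dimension $11$. So a
representation of $B_5$ of dimension $27$ has index at most $4<6$, and $B_5$ does not embed in $E_6$. If
$H=E_7$, then in the same way $D_6\subset D_7$ gives a subgroup of type $B_6$ which is locally in $H$. A
representation of $B_6$ of dimension $56$ is a sum of trivial representations and at most four vector
representations, so it has index at most $8<12$. Both cases contradict $\PP(G,H)$.
\end{proof}

\section{Irreducible subgroups of $\SU(n)$}\label{irred}

By Proposition \ref{diagonal}, one group can have infinitely many representations whose images have property
$\PP$. In this section we show that this cannot happen for irreducible representations. We write
$[m]=(x^m-x^{-m})/(x-x^{-1})$ for the character of the $m$-dimensional irreducible representation of $\SU(2)$
at $\diag(x,x^{-1})$.

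\begin{lemma}\label{borel}
Let $H\subset\SU(n)$, and let $c(x)$ be the character of a homomorphism $f:\SU(2)\to H$. Let $p$ be an odd
prime. Suppose that
\[
c=A+[p]B,
\]
where $A$ and $B\neq0$ are Laurent polynomials with nonnegative integer coefficients, and all exponents in
$A$ are divisible by $p$. Then some subgroup of $\SU(n)$ which is locally in $H$ contains an element of order
$p$ conjugate in that subgroup to $(p-1)/2$ of its powers.
\end{lemma}

\begin{proof}
Let $\Gamma=\F_p\rtimes\F_p^\times$, where $s\in\F_p^\times$ acts on $\F_p$ by multiplication by $s^2$. Let
$\sigma$ be the permutation representation of $\Gamma$ on $\F_p$, and $\xi$ a faithful character of
$\F_p^\times$. Substituting $\xi$ for $x$, we get a unitary representation
\[
R=A(\xi)\oplus\bigl(\sigma\otimes B(\xi)\bigr)
\]
of $\Gamma$ of dimension $n$. The restriction of $\sigma$ to $\F_p^\times$ is $[p](\xi)$. So for
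$s\in\F_p^\times$, the matrix $R(s)$ has the eigenvalues of $f(\diag(x,x^{-1}))$ with $x=\xi(s)$. An element
of $\Gamma$ which is not conjugate into $\F_p^\times$ has the form $(u,s)$ with $u\neq0$ and $s=\pm1$, and
$\sigma(u,s)$ is a $p$-cycle. Hence $R(u,s)$ has the eigenvalues of $f(\diag(x,x^{-1}))$ with
$x=\xi(s)e^{2\pi i/p}$. So $R(\Gamma)$ lies in $\SU(n)$ and is locally in $H$, and $R$ is faithful on $\F_p$.
\end{proof}

\begin{thm}
Let $K$ be a compact simply connected Lie group. There are only finitely many isomorphism classes of
irreducible representations $\pi:K\to\SU(n)$, with $n$ arbitrary, for which $\PP(\SU(n),\pi(K))$ holds.
\end{thm}

\begin{proof}
The group $K$ has finitely many quotients by closed normal subgroups. Choose $N$ such that each of them has a
faithful representation of dimension at most $N$. Assume $\PP(\SU(n),H)$, where $H=\pi(K)$. Then every
subgroup which is locally in $H$ embeds in $\U(N)$. Therefore:
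\begin{enumerate}
\item[(i)] a prime $p$ as in Lemma \ref{borel} is at most $2N+1$;
\item[(ii)] if a subgroup of $H$ of prime order $p$ acts on $\C^n$ as a sum of trivial representations and of
$b>0$ regular ones, then $p^{N+1}$ does not divide $pb$.
\end{enumerate}
To see (ii), replace the $b$ regular representations by $pb/p^{N+1}$ regular representations of
$(\Z/p)^{N+1}$. The resulting group would be locally in $H$.

Write $\pi$ as a tensor product of irreducible representations of the simple factors of $K$. Let $K_1$ be one
of these factors and $\pi_1$ its representation. The restriction of $\pi$ to $K_1$ is a multiple of $\pi_1$.
It suffices to bound $n_1=\dim\pi_1$.

Suppose that $K_1=\SU(2)$. Let $m$ be the odd one of $n_1$ and $n_1-1$. The character of $\pi_1$ is $[m]$ or
$x^m+x^{-1}[m]$. If $p$ divides $m$, then $[m]/[p]$ has nonnegative coefficients. So $p\leq2N+1$ by (i), and
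$p^{N+1}$ does not divide $m$ by (ii). Hence $m$ is bounded.

Suppose that $K_1$ has rank at least $2$. Let $\lambda$ be the highest weight of $\pi_1$ and $\rho$ half the
sum of the positive roots. Put $a_\alpha=\langle\lambda+\rho,\alpha^\vee\rangle$ and
$b_\alpha=\langle\rho,\alpha^\vee\rangle$. As in the work of Serre and Deligne on zeros of characters, we
restrict $\pi_1$ to a principal $\SU(2)$, where its character is
\[
c=\prod_{\alpha>0}[a_\alpha]/[b_\alpha],
\]
cf. \cite[Th\'eor\`eme 2.8]{Se}. Let $p$ be an odd prime which divides some $a_\alpha$ and exceeds all the
$b_\alpha$. Then $c=[p]B$, where $B\in\Z[x,x^{-1}]$ is invariant under $x\mapsto x^{-1}$. As $c$ is a
character of $\SU(2)$, the coefficients $c_j$ of $(x-x^{-1})c=(x^p-x^{-p})B$ are nonnegative for $j>0$. For
$k\geq0$, the coefficient of $x^k$ in $B$ is $\sum_{i\geq0}c_{k+(2i+1)p}\geq0$. So $p\leq2N+1$ by (i). Thus
the prime factors of all the $a_\alpha$ lie in a finite set $S$ which depends only on $K$.

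If $\alpha,\beta$ are adjacent simple roots, then $\alpha^\vee+\beta^\vee$ is a coroot. By Mahler's theorem,
$a_\alpha/a_\beta$ lies in a finite set. The Dynkin diagram is connected, so $\lambda+\rho=d\nu$, where the
strictly dominant weight $\nu$ lies in a finite set and the prime factors of the integer $d$ lie in $S$.
Write $\chi_\eta$ for the irreducible character of highest weight $\eta$. By the Weyl character formula,
\[
\chi_\lambda(t)=\chi_{\nu-\rho}(t^d)\,\rho(t)^{1-d}\prod_{\alpha>0}\bigl(1+\alpha(t)+\dots+\alpha(t)^{d-1}\bigr).
\]
In particular, $d$ divides $n_1$. Let $p$ be a prime factor of $d$, and choose simple roots with
$\langle\beta,\alpha^\vee\rangle=-1$. For every primitive $p$-th root of unity $\zeta$, the factor indexed by
$\beta$ vanishes at $t=\alpha^\vee(\zeta)$. So these elements generate a group of order $p$ which acts on
$\C^n$ as a multiple of its regular representation. By (ii), $p^{N+1}$ does not divide $d$. Hence $d$ is
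bounded, and so is $n_1$.
\end{proof}

\end{document}
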